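\documentclass[11pt,reqno]{amsart}
\usepackage[left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rot}{rot}

\title[A Tits alternative on $\T^d$]{A Tits alternative for groups of diffeomorphisms of $\T^d$ containing a hyperbolic automorphism}
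\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a totally irreducible hyperbolic automorphism of $\T^d$, $d\geq2$. We prove that a group of volume-preserving $C^1$ diffeomorphisms containing $A$ either contains a non-abelian free group or is a virtually metabelian group of affine maps. Without an invariant volume the only further possibility is that, up to finite index, all the nonlinearity lies along one real eigenline of $A$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns groups of $C^1$ diffeomorphisms of $\T^d=\R^d/\Z^d$, $d\geq 2$, that contain a hyperbolic automorphism. Throughout, $A\in\GL_d(\Z)$ is \emph{hyperbolic} (no eigenvalue has modulus one) and \emph{totally irreducible} (the characteristic polynomial of $A^n$ is irreducible over $\Q$ for every $n\geq1$). We write $\F_2$ for the free group of rank two.

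\subsection{The Tits alternative}
By a theorem of Tits \cite{T}, a subgroup of $\GL_d(\R)$ is virtually solvable or contains $\F_2$. Our main result establishes this alternative, and identifies its solvable side, for a class of nonlinear groups in every dimension.

\begin{theorem}\label{ThmTits}
Let $\Gamma<\Diff^1(\T^d)$ contain $A$. Suppose that $\Gamma$ preserves a probability measure of full support, or that $A$ has no real eigenvalue. Then exactly one of the following holds:
\begin{enumerate}
\item $\Gamma$ contains $\F_2$;
\item $\Gamma$ consists of affine maps and is virtually metabelian.
\end{enumerate}
\end{theorem}

Thus $\langle A,g\rangle$ contains $\F_2$ for \emph{every} non-affine volume-preserving $C^1$ diffeomorphism $g$. There is no transversality, smallness or finite generation hypothesis, and the stable and unstable dimensions of $A$ are arbitrary.

\begin{remark}
The companion matrix of $x^4+x+1$ is hyperbolic and totally irreducible, and has no real eigenvalue. So the alternative holds for all subgroups of $\Diff^1(\T^4)$ containing it. Theorem \ref{ThmTits} also shows that an amenable group which contains $A$ and acts minimally is affine.
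\end{remark}

In higher rank, the linearity of the Anosov element need not be assumed.

\begin{corollary}\label{CorRank}
Let $\Gamma<\Diff^\infty(\T^d)$ preserve a probability measure of full support. Suppose that $\Gamma$ contains commuting elements $f_1,f_2$ such that:
\begin{enumerate}
\item $f_1$ is Anosov, with totally irreducible linear part;
\item the linear parts of $f_1$ and $f_2$ generate a group isomorphic to $\Z^2$.
\end{enumerate}
Then $\Gamma$ contains $\F_2$ or is $C^\infty$ conjugate to a virtually metabelian affine group.
\end{corollary}

\subsection{Groups without free subgroups}
Theorem \ref{ThmTits} is deduced from the following structure theorem, which needs no invariant measure.

\begin{theorem}\label{ThmStructure}
Suppose that $\Gamma<\Diff^1(\T^d)$ contains $A$ and does not contain $\F_2$. Then one of the following holds:
\begin{enumerate}
\item $\Gamma$ consists of affine maps and is virtually metabelian;
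\item $A$ has a real eigenvector $e$, and every element of some finite index subgroup of $\Gamma$ has a lift of the form
$$x\mapsto Bx+t+\psi(x)e,$$
where $B\in\GL_d(\Z)$ commutes with $A$, $t\in\R^d$, and $\psi\in C^1(\T^d,\R)$.
\end{enumerate}
\end{theorem}

For solvable groups the second case gives nothing new.

\begin{theorem}\label{ThmSolv}
A virtually solvable subgroup of $\Diff^1(\T^d)$ containing $A$ consists of affine maps.
\end{theorem}

In particular, a $C^1$ action of an abelian-by-cyclic group on $\T^d$ is affine as soon as one element acts by $A$.

\begin{remark}
Some irreducibility is needed for these conclusions. On $\T^2\times\T^2$, a product of two hyperbolic automorphisms and a shear $(x,y)\mapsto(x,y+\psi(x))$ generate a volume-preserving metabelian group, which is not affine unless $\psi$ is.
\end{remark}

\begin{remark}\label{RemLimits}
Two questions are left open. First, we do not know whether a non-affine group as in Theorem \ref{ThmStructure}(2) can be free of $\F_2$. Second, outside Corollary \ref{CorRank}, we do not treat Anosov elements that are not $C^1$ conjugate to their linear part. The proof uses repeatedly that long flat discs in suitable directions become dense. For a nonlinear Anosov map this is related to the minimality of strong unstable foliations, a delicate question already on $\T^3$ \cite{ACW}. It cannot be transported by the topological conjugacy, since there are continuous arcs with non-dense orbit \cite{Ha}.
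\end{remark}

The Tits alternative fails in $\Diff^\infty(\mathbb S^1)$, which contains Thompson's group $F$ \cite{GS}. Margulis \cite{Mar} proved a substitute on the circle: a group of homeomorphisms contains $\F_2$ or preserves a probability measure. Franks and Handel \cite{FH} obtained the alternative for certain groups of analytic area-preserving maps of the sphere.

The closest earlier work is that of Hurtado and Xue \cite{HX}. They proved that a subgroup of $\Diff^1(\T^2)$ containing an Anosov diffeomorphism contains $\F_2$ or virtually preserves its stable or unstable foliation. In higher dimension they found $\F_2$ when the stable and unstable dimensions are equal and some element makes the invariant bundles transverse. Their Anosov element may be nonlinear, so their results are not contained in ours. On the other hand, we allow all dimensions and indices, and we also find free subgroups in groups that \emph{do} preserve the stable or unstable foliation. This is what leads to a solvability statement. For the rigidity of abelian-by-cyclic actions on tori, see Wilkinson and Xue \cite{WX}, \cite{HX}, and Dong and Shi \cite{DS}.

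The paper is organized as follows. Section \ref{SPrep} contains an outline and preliminaries. Section \ref{SSolv} treats solvable groups. In Section \ref{SDer} we study the linear group generated by the derivatives, and in Section \ref{SPing} we construct the free subgroup. The theorems are proved in Section \ref{SProofs}.

\section{Proof outline and preparations}\label{SPrep}

\subsection{Outline}
Suppose that some element of $\Gamma$ acts trivially on homology and is not a translation.

\textbf{Step 1}: We show that solvable groups of such maps normalized by $A$ consist of translations. Going down the derived series, we find a non-affine subgroup $H$ that moves points along an $A$-invariant subspace $V$, with no smaller invariant subspace. The case $\dim V=1$ gives Theorem \ref{ThmStructure}(2). Assume $\dim V\geq2$.

\textbf{Step 2}: A Korn inequality shows that the closed group generated by the derivatives of $H$ along $V$ has a rank-one matrix in its Lie algebra. As a result, derivatives of elements of $H$ put any two subspaces of $V$ in general position. The role of rank-one matrices is familiar from the calculus of variations \cite{BJ} and from the theory of $G$-structures \cite{Ko}.

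\textbf{Step 3}: We play ping-pong with discs, as in \cite{HX}. Our discs have small dimension, and we cannot rely on intersections with stable manifolds. If $V$ has both expanding and contracting directions, the discs reach the places where they are needed because they become dense; compare \cite{Man}.

\textbf{Step 4}: If $V$ is contained in the unstable space, the discs are dense at one scale only. At the other scale they are tiny, and they drift. The free generators are designed so that we can steer the drift by choosing sub-discs. This is in the spirit of the blenders of Bonatti and D\'iaz \cite{BD}.

\subsection{Preparations}
Call a subspace of $\R^d$ \emph{dense} if its projection to $\T^d$ is dense, that is, if no nonzero integral linear form vanishes on it. We use the following elementary facts.
\begin{enumerate}
\item[(P1)] All nonzero powers of $A$ have simple spectrum. Hence they have the same invariant subspaces and the same centralizer.
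\item[(P2)] Every nonzero $A$-invariant subspace is dense. Every proper closed $A$-invariant subgroup of $\T^d$ is finite.
\item[(P3)] If $B$ is a hyperbolic linear map of a space $W$ and $\varphi:\T^d\to W$ is continuous with $\varphi\circ A^n=B\varphi+t$, then $\varphi$ is constant. Indeed, after subtracting the constant solution, every value of $\varphi$ has a bounded $B$-orbit.
\end{enumerate}

Choose an inner product in which the real eigenlines and eigenplanes of $A$ are mutually orthogonal and $A$ is conformal on each. Then $A=\Sigma R$, with $\Sigma$ positive symmetric, $R$ orthogonal, and $\Sigma R=R\Sigma$. Let $E_\chi$ be the eigenspace of $\Sigma$ for the eigenvalue $\chi$, and $\pi_\chi$ the orthogonal projection onto it. Let $E^s$ and $E^u$ be the stable and unstable spaces.

By (P1), we may replace $A$ by a power once and for all, so that the closure $\K$ of $\langle R\rangle$ is connected. Every element of $\K$ is a limit of $R^n$ along a sequence $n\to+\infty$, and also along a sequence $n\to-\infty$.

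\begin{lemma}\label{LmRotate}
If $P\neq0$ is a subspace of $E_\chi$, then $R_0P$ is dense for almost every $R_0\in\K$.
\end{lemma}
\begin{proof}
The span of $\K P$ is $A$-invariant. By (P2), a nonzero integral form therefore vanishes on $R_0P$ only for $R_0$ in a proper analytic subset of the torus $\K$. There are countably many such forms.
\end{proof}

Let $\DD$ be the group of $C^1$ diffeomorphisms $g$ of $\R^d$ whose \emph{displacement} $\varphi_g=g-\mathrm{id}$ is $\Z^d$-periodic. It is normalized by $A$, and
\begin{equation}\label{EqMean}
\int_{\T^d}Dg(x)\,dx=I\qquad(g\in\DD).
\end{equation}
For a subspace $V$, let $\DD_V$ be the subgroup of those $g$ for which $\varphi_g$ takes values in $V$. From (P2) we get:
\begin{enumerate}
\item[(P4)] Let $V\neq0$ be $A$-invariant. If $g\in\DD$ and $Dg(x)V=V$ for all $x$, then $\varphi_g$ is constant modulo $V$. Hence the commutator of two such maps lies in $\DD_V$. If $D\varphi_g$ vanishes on $V$, then $g$ is a translation.
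\end{enumerate}
Finally, if a subgroup $N<\DD$ preserves a probability measure $\mu$ on $\T^d$, then $\rot_\mu(g)=\int\varphi_g\,d\mu$ defines a homomorphism $N\to\R^d$.

\section{Solvable groups of homotopically trivial maps}\label{SSolv}

\begin{proposition}\label{PropAbelian}
If $g\in\DD$ commutes with $g_n=A^ngA^{-n}$ for all $n\in\Z$, then $g$ is a translation.
\end{proposition}
\begin{proof}
Write $\varphi=\varphi_g=\varphi^s+\varphi^u$ according to $\R^d=E^s\oplus E^u$, and suppose that $\varphi$ is not constant. The commutation relation reads
\begin{equation}\label{EqComm}
\varphi(g_nx)-\varphi(x)=A^n\big[\varphi(A^{-n}gx)-\varphi(A^{-n}x)\big].
\end{equation}
Replacing $A$ by $A^{-1}$ if necessary, we assume that $\varphi^u$ is not constant.

\emph{Step 1: $\varphi^s$ is constant.} Let $\Lambda>1$ be the largest number for which $\pi_\Lambda\varphi$ is not constant, and take $\chi<1$ with $E_\chi\neq0$. Since $E_\chi$ is dense, there are $z$ and $u\in E_\chi$ with $v=\pi_\Lambda D\varphi(z)u\neq0$. Choose $R_0\in\K$ such that the line through $R_0v$ is dense, and let $n\to+\infty$ with $R^n\to R_0$.

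Let $U\subset\R^d$ be any ball. Then $A^{-n}U$ contains balls of radius tending to infinity in translates of $E_\chi$. So it contains a segment $\{z_n+tu:|t|\leq\Lambda^{-n/2}\}$ with $z_n\to z$ modulo $\Z^d$. The curve $t\mapsto A^ng(z_n+tu)$ lies in $g_nU$ and has velocity $\Lambda^n(R_0v+o(1))$. Hence $g_nU$ becomes dense in $\T^d$ along our sequence.

By \eqref{EqComm}, $\varphi^s\circ g_n-\varphi^s\to0$ uniformly. So every value of $\varphi^s$ lies in the closure of $\varphi^s(U)$. As $U$ is arbitrary, $\varphi^s$ is a constant $t$.

\emph{Step 2: we may assume that $\varphi$ takes values in $E^u$.} As $n\to+\infty$, we have $g_{-n}x=x+A^{-n}t+o(1)$. By Step 1 and \eqref{EqComm}, also $\varphi\circ g_{-n}-\varphi\to0$. So the limit points of $A^{-n}t$ in $\T^d$ are periods of $\varphi$. They generate a closed $A$-invariant group $F$ of periods, which is finite by (P2).

The backward orbit of $t$ is thus asymptotic to that of a point of $F$. This point has a lift $t_0$ with $t-t_0\in E^u$. Translations by lifts of points of $F$ commute with every $g_n$. So we can replace $g$ by $g-t_0$.

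\emph{Step 3.} Let $\lambda>1$ be the smallest number for which $\psi=\pi_\lambda\varphi$ is not identically zero. Then $g_{-n}x-x=\lambda^{-n}(R^{-n}\psi(A^nx)+o(1))$. Multiplying \eqref{EqComm} for $-n$ by $\lambda^n$, we get
$$Dg(x)\,R^{-n}\psi(A^nx)=R^{-n}\psi(A^ngx)+o(1)$$
uniformly in $x$. Given $x,y\in\T^d$ and $R_0\in\K$, let $n\to+\infty$ with $R^{-n}\to R_0$. Since $A$ is mixing, there are $x_n\to x$ with $A^nx_n\to y$. It follows that $Dg(x)$ maps the compact set $K=\K\,\psi(\T^d)$ into itself, for every $x$.

Let $u$ be an extreme point of the convex hull of $K$. By \eqref{EqMean}, $u$ is the average of the points $Dg(x)u$ of this convex hull. So $Dg(x)u=u$ for all $x$. Therefore $D\varphi$ vanishes on the span of $K$, which is nonzero and $A$-invariant. By (P4), $\varphi$ is constant, a contradiction.
\end{proof}

\begin{corollary}\label{CorSolv}
Let $N<\DD$ be normalized by $A$. If $[N,N]$ consists of translations, so does $N$. In particular, if $N$ is solvable, it consists of translations.
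\end{corollary}
\begin{proof}
The group $N$ is metabelian, so it preserves a probability measure $\mu$ on $\T^d$. A translation in $[N,N]$ lies in the kernel of $\rot_\mu$ and is therefore trivial. So $N$ is abelian, and Proposition \ref{PropAbelian} applies. The last statement follows by induction on the derived length.
\end{proof}

\section{The group generated by the derivatives}\label{SDer}

This section and the next prove the following proposition.

\begin{proposition}\label{PropFree}
Let $V$ be an $A$-invariant subspace of dimension $m\geq2$, and let $H<\DD_V$ be normalized by $A$. Suppose that:
\begin{enumerate}
\item some element of $H$ is not a translation;
\item the only subspaces of $V$ invariant under $A$ and under all $Dh(x)$, $h\in H$, $x\in\R^d$, are $0$ and $V$.
\end{enumerate}
Then $H$ contains $\F_2$.
\end{proposition}

For a map $g$ whose derivative preserves $V$, we write $g'(x)=Dg(x)|_V$. Let $\GG<\GL(V)$ be the closed subgroup generated by all $h'(x)$, with $h\in H$ and $x\in\R^d$. Let $Z$ be its Zariski closure, and $Z^0$ the Zariski identity component of $Z$. Both are normalized by $A|_V$.

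\begin{lemma}\label{LmRankOne}
The Lie algebra $\mathfrak g$ of $\GG$ contains a matrix of rank one.
\end{lemma}
\begin{proof}
Suppose not. Give $\mathrm{End}(V)$ the Hilbert--Schmidt norm, and let $\Pi$ be the orthogonal projection onto $\mathfrak g^\perp$. By compactness there is $c>0$ with $|\Pi(v\otimes\xi)|\geq c|v\otimes\xi|$ for all $v\in V$ and $\xi\in V^*$. Separating real and imaginary parts, the same holds for complex $v$ and real $\xi$.

For $u\in C^1(\T^d,V)$, every Fourier coefficient of $u'=Du|_V$ has this form. So Plancherel's theorem gives
\begin{equation}\label{EqKorn}
\|\Pi u'\|_{L^2}\geq c\|u'\|_{L^2}.
\end{equation}

Take $h\in H$ and $t\in\R^d$. Write $h(h^{-1}x+t)=x+t+u_t(x)$. Then $u_t\in C^1(\T^d,V)$ and
$$I+u_t'(x)=h'(h^{-1}x+t)\,h'(h^{-1}x)^{-1}\in\GG .$$
As $t\to0$, $u_t'\to0$ uniformly. Since $\GG$ is a closed Lie subgroup, $|\Pi u_t'(x)|\leq C|u_t'(x)|^2$ for small $t$. Together with \eqref{EqKorn}, this forces $u_t'\equiv0$ for all small $t$.

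Thus $h'$ is constant, and it equals $I$ by \eqref{EqMean}. By (P4), $h$ is a translation. This contradicts hypothesis (1).
\end{proof}

\begin{lemma}[General position]\label{LmGP}
Let $P\subset V$ be a subspace and $\pi$ a linear map defined on $V$. The set of $M\in Z^0$ with
$$\rank(\pi M|_P)=\min(\dim P,\rank\pi)$$
is nonempty and Zariski open in $Z^0$.
\end{lemma}
\begin{proof}
Let $\hat Z$ be the Zariski closure of $\langle Z,A|_V\rangle$, with identity component $\hat Z^0$. It normalizes $Z$.

We first check that $\hat Z^0$ is irreducible on $V$. A nonzero $\hat Z^0$-invariant subspace $W$ is invariant under a power of $A$, hence under $A$. For $h\in H$, the continuous map $h'$ takes values in a single coset of $\hat Z^0$. So $h'(x)W$ does not depend on $x$, and by \eqref{EqMean} it contains $W$. Hence $h'(x)W=W$, and $W=V$ by hypothesis (2).

Let $v\otimes\xi$ be given by Lemma \ref{LmRankOne}. For nonzero $u\in V$ and $\alpha\in V^*$, the regular functions $M\mapsto\alpha(Mv)$ and $M\mapsto\xi(M^{-1}u)$ are not identically zero on the irreducible variety $\hat Z^0$. So neither is their product. Taking $Y=M(v\otimes\xi)M^{-1}$, we obtain
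\begin{equation}\label{EqY}
Y\in\mathrm{Lie}(Z)\quad\text{with}\quad\alpha(Yu)\neq0 .
\end{equation}

Now let $M\in Z^0$ maximize the rank $r$ of $\pi M|_P$, and suppose that $r<\min(\dim P,\rank\pi)$. Choose $u_1,\dots,u_r\in P$ with independent images under $\pi M$, and $u\in P\setminus\{0\}$ with $\pi Mu=0$. Choose a linear form $\beta$ that vanishes on $\pi MP$ but not on the image of $\pi$. Take $Y$ as in \eqref{EqY} for $\alpha=\beta\pi M$.

As $t\to0$, the vectors $\pi Me^{tY}u_i$ and $t^{-1}\pi Me^{tY}u$ converge to the $r+1$ independent vectors $\pi Mu_i$ and $\pi MYu$. This contradicts the maximality of $r$. Finally, having maximal rank is a Zariski open condition.
\end{proof}

The group $\GG$ is generated by derivatives taken at different points. The next lemma shows that one typical point suffices. Its first part uses the recurrence argument of Furstenberg \cite{Fu}.

\begin{lemma}\label{LmPoint}
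For almost every $p\in\R^d$, the set $\{h'(p):h\in H\}$ is Zariski dense in $Z$. If $V\subset E_\lambda$ for some $\lambda>1$, then for almost every $p$ it is also dense in $\GG$.
\end{lemma}
\begin{proof}
Let $Z_x$ be the Zariski closure of $\{h'(x):h\in H\}$ in $\GL(V)$. By the chain rule,
$$Z_{Ax}=AZ_xA^{-1},\qquad Z_x=Z_{hx}\,h'(x)\quad(h\in H).$$
Fix $\ell$, and let $\mathcal I_x$ be the space of polynomials of degree at most $\ell$ on $\mathrm{End}(V)$ that vanish on $Z_x$. The map $x\mapsto\mathcal I_x$ has closed graph, so it is Borel. By ergodicity, $\dim\mathcal I_x$ is almost everywhere constant.

Taking the top exterior power of $\mathcal I_x$ gives a measurable map $\Phi$ from $\T^d$ to a projective space, with $\Phi(Ax)=\Sigma R\cdot\Phi(x)$. Here $\Sigma$ acts diagonalizably with positive eigenvalues, and $R$ acts through a compact group commuting with $\Sigma$. By Poincar\'e recurrence, $\Phi(x)$ is almost surely an eigenline of $\Sigma$. So $\Phi(Ax)=R\cdot\Phi(x)$. A mixing system has no nontrivial isometric factor, so $\Phi$ is almost everywhere constant.

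As $\ell$ is arbitrary, $Z_x$ equals a fixed set $Z_*$ almost everywhere. Each $h\in H$ preserves null sets, so $Z_*h'(x)=Z_*$ for almost every $x$, and then for every $x$ by continuity. Hence $Z_*Z=Z_*$. Since $I\in Z_*\subset Z$, we get $Z_*=Z$.

Suppose now that $V\subset E_\lambda$ with $\lambda>1$. For almost every $p$, the sequence $(A^{-n}p,R^n)$, $n\to+\infty$, accumulates at every point of $\T^d\times\K$. The same is then true for every point of $p+V$. For $g,h\in H$,
$$(A^ngA^{-n}h)'(p)=R^n\,g'(A^{-n}hp)\,R^{-n}\,h'(p),$$
and this accumulates at $g'(x)h'(p)$ for every $x$. So the closure of $\{h'(p):h\in H\}$ contains $I$ and is stable under left multiplication by every $g'(x)$. The set of these matrices is closed under inversion, so the closure is $\GG$.
\end{proof}

\section{Ping-Pong: Proof of Proposition \ref{PropFree}}\label{SPing}

Let $\lambda\leq\Lambda$ be the smallest and largest moduli of the eigenvalues of $A|_V$. Put $E^-=V\cap E_\lambda$ and $E^+=V\cap E_\Lambda$. After replacing $A$ by $A^{-1}$ if necessary, we are in one of three cases:
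\begin{enumerate}
\item[(I)] $\lambda<1<\Lambda$ and $\dim E^-\leq\dim E^+$;
\item[(II)] $1<\lambda<\Lambda$;
\item[(III)] $1<\lambda=\Lambda$.
\end{enumerate}
Fix a point $p$ as in Lemma \ref{LmPoint}. From now on, norms of linear maps are operator norms.

\subsection{The choice of elements}\label{SSChoice}
In cases (I) and (II), let $S_\pm$ be the orthogonal projections of $V$ onto $E^\pm$.

In case (III), Lemma \ref{LmRankOne} and the inequality $m\geq2$ give $S_\ell\in\GG$ with $\|S_\ell\|\,\|S_\ell^{-1}\|\to\infty$. Passing to a subsequence, let
$$S_+=\lim S_\ell/\|S_\ell\|,\qquad S_-=\lim S_\ell^{-1}/\|S_\ell^{-1}\|.$$

In all cases $S_\pm\neq0$, $S_-S_+=0$, and the image of $S_+$ lies in $E_\Lambda$. Put
$$k=\min(\rank S_+,\rank S_-),\qquad q=m^2 .$$
We call $\{1,\dots,q\}$ and $\{q+1,\dots,2q\}$ the two \emph{blocks}.

Choose $g_1,\dots,g_{2q}\in H$ such that the matrices $L_i=g_i'(p)$ lie in $Z^0$ and satisfy:
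\begin{enumerate}
\item[(a)] $\rank(S_+L_jL_i^{-1}S_-)=k$ for all $i\neq j$;
\item[(b)] for each block, the $L_i^{-1}$ with $i$ in that block span the linear span of $Z^0$.
\end{enumerate}
Each condition defines a nonempty Zariski open subset of the irreducible variety $(Z^0)^{2q}$; for (a) this is Lemma \ref{LmGP}. So Lemma \ref{LmPoint} provides the $g_i$. By (b) and Lemma \ref{LmGP}, for each block and each $w\in V\setminus\{0\}$, the vectors $L_i^{-1}w$ span $V$.

For $R_0\in\K$, put
$$T_+=R_0S_+,\qquad T_-=S_-R_0^{-1},\qquad Q_{ji}=T_+L_jL_i^{-1}T_-,\qquad P_{ji}=Q_{ji}V\quad(i\neq j).$$
The spaces $P_{ji}$ have dimension $k$, and $T_-P_{ji}=0$. By Lemma \ref{LmRotate}, we can fix $R_0$ so that all the $P_{ji}$ are dense. In the rest of this section, $n\to+\infty$ along a sequence with $R^n\to R_0$.

Next, choose $h\in H$ such that $M=h'(p)$ satisfies:
\begin{enumerate}
\item[(c)] $Q_{lj}M$ and $Q_{lj}M^{-1}$ are injective on $P_{ji}$ whenever $l\neq j$ and $j\neq i$;
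\item[(d)] $T_-(M-I)\neq0$.
\end{enumerate}
Again these are nonempty Zariski open conditions on $Z^0$, by Lemma \ref{LmGP}. For (d), apply the lemma to $\pi=T_-$ and a line in $\ker T_-$.

By (d), there is $\bar p\in p+V$ close to $p$ such that $h'(\bar p)$ also satisfies (c) and
\begin{equation}\label{EqW}
w=T_-\big(\varphi_h(\bar p)-\varphi_h(p)\big)\neq0 .
\end{equation}
We call $p,\bar p$ the \emph{gates} of $h$, and $hp,h\bar p$ the \emph{gates} of $h^{-1}$. The displacements of $h^{-1}$ at its gates are $-\varphi_h(p)$ and $-\varphi_h(\bar p)$.

Constants implicit in $O(\cdot)$ below depend only on the objects chosen so far.

\subsection{Discs and moves}
Let $P\subset V$ be a subspace of dimension $k$, and let $0<\delta\leq1$. The \emph{$\delta$-cone} of $P$ is the set of vectors $u+u^\perp$ with $u\in P$, $u^\perp\in V\cap P^\perp$ and $|u^\perp|\leq\delta|u|$. A \emph{$\delta$-disc over $P$} with center $x$ and radius $r$ is a set
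$$\{x+u+f(u):u\in P,\ |u|\leq r\},$$
where $f$ is a $C^1$ map into $V\cap P^\perp$ with $f(0)=0$ and $\|Df\|\leq\delta$.

\begin{lemma}\label{LmDisc}
Let $\Delta$ be such a disc, and let $F$ be a $C^1$ diffeomorphism whose derivative preserves $V$. Suppose that $F'$ expands all vectors tangent to $\Delta$ by at least $t$, and maps them into the $\delta_1$-cone of a $k$-dimensional space $P_1$, where $\delta_1\leq1$. Then $F(\Delta)$ contains a $\delta_1$-disc over $P_1$ with center $F(x)$ and radius $tr/2$.
\end{lemma}
\begin{proof}
Compose the parametrization of $\Delta$ with $F$ and with the orthogonal projection onto $P_1$. The result is a local diffeomorphism expanding by at least $t/\sqrt2$. Lifting radial segments gives a $C^1$ inverse on the ball of radius $tr/2$.
\end{proof}

By (c), there are $c>0$ and $\e_0\in(0,1)$ with the following property. If $\sigma=\pm1$, $x$ is within $\e_0$ of a gate of $h^\sigma$ modulo $\Z^d$, and $u$ is in the $\e_0$-cone of $P_{ji}$, then
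\begin{equation}\label{EqGate}
|Q_{lj}\,(h^\sigma)'(x)\,u|\geq c|u|\qquad(l\neq j).
\end{equation}

Let $0<\e\leq\e_0$; it will be fixed in each case below. Choose $r\geq1$ so that the ball of radius $r/2$ in each $P_{ji}$ is $\e/4$-dense in $\T^d$, and put $\delta=\e/(4r)$. A \emph{standard disc of type $(j,i)$} is a $\delta$-disc of radius $r$ over $P_{ji}$. These choices give:
\begin{enumerate}
\item[(G)] For every gate $\zeta$, a standard disc $\Delta$ contains a $\delta$-disc $\Delta_\zeta$ of radius $\e/4$, over the same space, which lies within $\e$ of $\zeta+\Z^d$.
\end{enumerate}

We will choose elements $\tau_1,\dots,\tau_{2q}\in\langle H,A\rangle$ and set
$$c_i=\tau_i^{-1}h\tau_i\in H,\qquad F_{lj}=\tau_l\tau_j^{-1}.$$
The free generators will be
$$a=c_1\cdots c_q\,c_1^{-1}\cdots c_q^{-1},\qquad b=c_{q+1}\cdots c_{2q}\,c_{q+1}^{-1}\cdots c_{2q}^{-1}.$$
A reduced word $W$ in $a,b$ expands as $W=c_{j_N}^{\sigma_N}\cdots c_{j_1}^{\sigma_1}$, with consecutive indices distinct. Choose any $j_0\neq j_1$ and $j_{N+1}\neq j_N$. Then
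\begin{equation}\label{EqWord}
\tau_{j_{N+1}}W\tau_{j_1}^{-1}=(F_{j_{N+1}j_N}h^{\sigma_N})\cdots(F_{j_2j_1}h^{\sigma_1}).
\end{equation}

Let $\Delta$ be a standard disc of type $(j,i)$, and let $l\neq j$. We say that the \emph{move} $F_{lj}h^\sigma$ \emph{succeeds} on $\Delta$ if it maps a subset of $\Delta$ onto a standard disc of type $(l,j)$, and at least doubles the length of the vectors tangent to that subset.

Start with the flat standard disc of type $(j_1,j_0)$ centered at $\tau_{j_1}(p)$. Suppose that, for every reduced word $W$, the moves in \eqref{EqWord} succeed one after another. Then $\sup_x\|W'(x)\|\geq2^N/C$, where $C$ depends only on the $\tau_i$. Applying this to the powers of a nontrivial cyclically reduced word shows that the word is not the identity. So $\langle a,b\rangle\cong\F_2$.

It remains to choose the $\tau_i$ so that the moves succeed.

\subsection{Case $\lambda<1<\Lambda$}
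Here $k=\dim E^-$, and $T_-$ has image $E^-$. By (a), $T_+L_lL_j^{-1}$ maps $E^-$ isomorphically onto $P_{lj}$. Moreover,
$$\Lambda^{-n}A^n|_V\to T_+,\qquad\lambda^nA^{-n}|_V\to T_- .$$
Take $\e=\e_0$. Let $\eta>0$ be small compared with $\delta$, and let $U\subset\R^d$ be a ball around $p$ on which $\|g_i'-L_i\|<\eta$ for all $i$. Put $\tau_i=A^ng_i$, so that
$$F_{lj}h^\sigma=(A^ng_lg_j^{-1})(A^{-n}h^\sigma).$$
We claim that, for $n$ large, every move succeeds on every standard disc $\Delta$. All estimates below are uniform in $\Delta$.

Take a gate $\zeta$ of $h^\sigma$ and the disc $\Delta_\zeta$ given by (G). On it, $(A^{-n}h^\sigma)'=\lambda^{-n}(T_-(h^\sigma)'+o(1))$. By \eqref{EqGate}, $T_-(h^\sigma)'$ is bounded below on unit tangent vectors. So Lemma \ref{LmDisc} shows that $A^{-n}h^\sigma(\Delta_\zeta)$ contains an $o(1)$-disc over $E^-$ whose radius tends to infinity.

Since $E^-$ is dense, this disc contains an $o(1)$-disc of radius independent of $n$ that lies in $g_j(U)+\Z^d$. On that set,
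$$(A^ng_lg_j^{-1})'=\Lambda^n\big(T_+L_lL_j^{-1}+O(\eta)+o(1)\big).$$
This maps the tangent vectors into the $\delta$-cone of $P_{lj}$ and expands them by a factor tending to infinity. A second application of Lemma \ref{LmDisc} proves the claim, and Proposition \ref{PropFree} in case (I).

\subsection{Case $1<\lambda\leq\Lambda$}
Now $A^{-n}$ shrinks every disc, so density cannot bring it back to $p$. We will keep it near $p$ instead.

\begin{lemma}\label{LmTau}
For every $\eta>0$ there are $T\in\GL(V)$, $\rho>0$ and $\tau_1,\dots,\tau_{2q}\in\langle H,A\rangle$ such that, with $\theta=\|T^{-1}\|$ and $\kappa=\|T\|\,\theta$:
\begin{enumerate}
\item $T/\|T\|$ is within $\eta$ of $T_+$, and $T^{-1}/\theta$ is within $\eta$ of $T_-$;
\item $\kappa>1/\eta$ and $\theta<\eta\rho$;
\item $\|T^{-1}\tau_i'-L_i\|<\eta$ on the ball $U$ of radius $\rho$ around $p$ in $p+V$.
\end{enumerate}
\end{lemma}
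\begin{proof}
In case (II), choose $\rho$ by the continuity of the $g_i'$. Then take $T=A^n|_V$ and $\tau_i=A^ng_i$, with $n$ large.

In case (III), first fix a large $\ell$. Since $S_\ell L_i\in\GG$, Lemma \ref{LmPoint} gives $\hat g_i\in H$ with $\|S_\ell^{-1}\hat g_i'(p)-L_i\|<\eta$. Choose $\rho$ by continuity. Then take $T=A^nS_\ell$ and $\tau_i=A^n\hat g_i$, with $n$ large. Here $\kappa=\|S_\ell\|\,\|S_\ell^{-1}\|$ and $\theta=\lambda^{-n}\|S_\ell^{-1}\|$.
\end{proof}

\begin{lemma}\label{LmStep}
Given $\e$, the following holds when $\eta$ is small enough. Let $\Delta$ be a standard disc of type $(j,i)$ centered at $\tau_j(y)$, where $y\in p+V$ and $|y-p|\leq\rho/2$. Let $l\neq j$, and let $\zeta$ be a gate of $h^\sigma$. Then the move $F_{lj}h^\sigma$ succeeds on $\Delta$, and the new disc can be taken centered at $\tau_l(\tilde y)$, where $\tilde y\in p+V$ and
\begin{equation}\label{EqDrift}
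\tilde y=y+\theta\big(L_j^{-1}T_-\varphi_{h^\sigma}(\zeta)+O(\e)\big).
\end{equation}
\end{lemma}
\begin{proof}
Every point of $h^\sigma(\Delta)$ has the form $\tau_j(y)+u$, with $u\in V$ and $|u|\leq2r+\sup|\varphi_h|$. By Lemma \ref{LmTau}(2), $|T^{-1}u|\leq\eta\rho|u|$, which is small compared with $\rho$. By Lemma \ref{LmTau}(3) and the inverse function theorem, $\tau_j^{-1}(\tau_j(y)+u)$ lies in $U$, and
\begin{equation}\label{EqInv}
\tau_j^{-1}(\tau_j(y)+u)=y+L_j^{-1}T^{-1}u+O(\eta|T^{-1}u|)=y+\theta\big(L_j^{-1}T_-u+O(\eta|u|)\big).
\end{equation}
In particular, on $h^\sigma(\Delta)$ we have
$$F_{lj}'=T\big(L_lL_j^{-1}+O(\eta)\big)T^{-1}=\kappa\big(Q_{lj}+O(\eta)\big).$$

By \eqref{EqGate}, the derivative of $F_{lj}h^\sigma$ therefore maps the vectors tangent to $\Delta_\zeta$ into the $\delta$-cone of $P_{lj}$, and expands them by at least $c\kappa/2$. As $\kappa>1/\eta$, Lemma \ref{LmDisc} shows that the move succeeds. The new center is $F_{lj}h^\sigma(x)$, where $x$ is the center of $\Delta_\zeta$. Thus $\tilde y=\tau_j^{-1}h^\sigma(x)$.

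Apply \eqref{EqInv} to $u=(x-\tau_j(y))+\varphi_{h^\sigma}(x)$. The first summand is within $\delta r\leq\e$ of $P_{ji}$, and $T_-P_{ji}=0$. The second summand is $\varphi_{h^\sigma}(\zeta)+O(\e)$. Finally, $\eta|u|\leq\e$ for small $\eta$. This gives \eqref{EqDrift}.
\end{proof}

We now steer the point $y$. Each of $a^{\pm1},b^{\pm1}$ contains the letters $c_i$ and $c_i^{-1}$ exactly once, for every $i$ in its block, and no other letters. We may choose the gate freely at each letter.

If we use the gate $\bar p$ for $c_i$ and the gate $hp$ for $c_i^{-1}$, the two main terms in \eqref{EqDrift} add up to $\theta L_i^{-1}w$, by \eqref{EqW}. If we use the gates $p$ and $h\bar p$, they add up to $-\theta L_i^{-1}w$. So during one generator we can change $y$ by
\begin{equation}\label{EqTotal}
\theta\Big(\sum_is_iL_i^{-1}w+O(\e)\Big),
\end{equation}
where $i$ runs over the block and the signs $s_i=\pm1$ are at our disposal.

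The vectors $L_i^{-1}w$ in each block span $V$. So there is $\beta>0$ such that, for both blocks,
$$\sum_i|\langle v,L_i^{-1}w\rangle|\geq2\beta|v|\qquad(v\in V).$$
Fix $\e$ so small that the term $O(\e)$ in \eqref{EqTotal} has norm at most $\beta$.

At the start of each generator put $v=y-p$, and choose the signs so that $s_i\langle v,L_i^{-1}w\rangle\leq0$ for all $i$. At the end of the generator, the new vector $\tilde v$ satisfies
$$|\tilde v|^2\leq|v|^2-2\beta\theta|v|+C_1\theta^2 .$$
Initially $v=0$. By induction, $|v|\leq C_2\theta$ at the end of every generator, and $|y-p|\leq C_3\theta$ after every letter. The constants $C_1,C_2,C_3$ depend neither on $\eta$ nor on the word.

For $\eta$ small we have $C_3\theta\leq C_3\eta\rho\leq\rho/2$. So Lemma \ref{LmStep} applies at every stage of this induction, and all the moves succeed. This proves Proposition \ref{PropFree} in cases (II) and (III). \qed

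\section{Proofs of the main theorems}\label{SProofs}

Let $\tilde\Gamma$ be the group of all lifts to $\R^d$ of elements of $\Gamma$, and put $N=\tilde\Gamma\cap\DD$. Every $\gamma\in\tilde\Gamma$ can be written as $\gamma_*+\varphi_\gamma$, with $\gamma_*\in\GL_d(\Z)$ and $\varphi_\gamma$ periodic. A copy of $\F_2$ in $\tilde\Gamma$ meets the abelian normal subgroup $\Z^d$ trivially, so it embeds in $\Gamma$.

\begin{lemma}\label{LmN}
Suppose that $\Gamma$ does not contain $\F_2$. Then either $N$ consists of translations, or there is an eigenline $V$ of $A$ such that $\varphi_g$ is constant modulo $V$ for all $g\in N$.
\end{lemma}
\begin{proof}
Suppose that $N$ does not consist of translations. By Corollary \ref{CorSolv}, neither does any term $N^{(j)}$ of its derived series. Let $V_j$ be the span of all values of displacements of elements of $N^{(j)}$. These spaces are nonzero, $A$-invariant and decreasing. Choose $j$ with $V_j=V_{j+1}$, and put $V=V_j$ and $H=N^{(j)}$.

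If a nonzero subspace $W\subset V$ is invariant under $A$ and under the derivatives of $H$, then $V_{j+1}\subset W$ by (P4). So $W=V$. Proposition \ref{PropFree} now shows that $\dim V=1$.

Take $h\in H$ with $\varphi_h\not\equiv0$, and put $h_n=A^nhA^{-n}$. Let $n\to+\infty$ or $n\to-\infty$, so that $A^n$ contracts $V$. Given $x$, by mixing there are $x_n\to x$ with $\varphi_h(A^{-n}x_n)\neq0$. Then $h_nx_n-x_n$ is a nonzero vector of $V$ tending to zero.

For $g\in N$ we have $gh_ng^{-1}\in H$, so $g(h_nx_n)-g(x_n)\in V$. Passing to the limit in the difference quotients gives $Dg(x)V=V$. We conclude by (P4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStructure}]
Let $V=0$ if $N$ consists of translations, and otherwise let $V$ be the eigenline of Lemma \ref{LmN}.

The group $\Gamma_*<\GL_d(\Z)$ of linear parts does not contain $\F_2$. By Tits' theorem it is virtually solvable. Let $\Gamma_*'$ be its intersection with the identity component of its Zariski closure. This is a normal subgroup of finite index, so it contains a power $A^n$.

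By the Lie--Kolchin theorem, the commutator subgroup of $\Gamma_*'$ fixes a nonzero subspace. Its fixed space is rational and $A^n$-invariant, so it is all of $\R^d$. Thus $\Gamma_*'$ is abelian, and by (P1) it commutes with $A$. Let $\Gamma'$ be its preimage in $\Gamma$.

If $\gamma$ is a lift of an element of $\Gamma'$, then $\gamma A=gA\gamma$ for some $g\in N$. Hence $\varphi_\gamma\circ A-A\varphi_\gamma$ is constant modulo $V$. By (P3), applied in $\R^d/V$, the map $\varphi_\gamma$ is constant modulo $V$. If $V\neq0$, this is conclusion (2).

If $V=0$, then $\Gamma'$ is affine and metabelian. For any $\gamma\in\tilde\Gamma$, the map $\gamma A^n\gamma^{-1}$ lifts an element of $\Gamma'$, so it is affine. Its linear part $B=\gamma_*A^n\gamma_*^{-1}$ is hyperbolic, and $\varphi_\gamma\circ A^n-B\varphi_\gamma$ is constant. By (P3), $\gamma$ is affine. This is conclusion (1).
\end{proof}

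Note that we obtained conclusion (1) whenever $\Gamma$ does not contain $\F_2$ and $N$ consists of translations.

\begin{proof}[Proof of Theorem \ref{ThmTits}]
The two conclusions exclude each other. Suppose that $\Gamma$ does not contain $\F_2$. It suffices to show that $N$ consists of translations.

If $A$ has no real eigenvalue, this is Lemma \ref{LmN}. Otherwise, let $\mu$ be an invariant probability measure of full support. By Lemma \ref{LmN}, we may assume that all $\varphi_g$, $g\in N$, are constant modulo an eigenline $\R e$.

Let $g\in N$ satisfy $\rot_\mu(g)=0$. Then $\varphi_g=\psi e$ for a function $\psi$ with $\int\psi\,d\mu=0$. Suppose that $\psi\not\equiv0$. Then $\psi$ takes both signs. Every half-line parallel to $e$ is dense in $\T^d$, so $\psi$ vanishes somewhere on each of them.

Now $g$ acts as an increasing homeomorphism on each line parallel to $e$. So every forward orbit converges to a zero of $\psi$. Hence no point of the nonempty open set $\{\psi\neq0\}\subset\T^d$ is recurrent. This contradicts the Poincar\'e recurrence theorem.

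Therefore $\rot_\mu$ is injective and $N$ is abelian. By Corollary \ref{CorSolv}, $N$ consists of translations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSolv}]
Let $\Gamma_1$ be a solvable normal subgroup of finite index in $\tilde\Gamma$. By Corollary \ref{CorSolv}, $N\cap\Gamma_1$ consists of translations. Some power $A^n$ acts trivially by conjugation on the finite group $N/(N\cap\Gamma_1)$.

So for $g\in N$, the map $A^ngA^{-n}g^{-1}$ is a translation. This says that $\varphi_g\circ A^n-A^n\varphi_g$ is constant. By (P3), $N$ consists of translations, and hence $\Gamma$ is affine.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorRank}]
Rodriguez Hertz and Wang \cite{RW} proved the following: a $C^\infty$ action of $\Z^r$ on a torus that has an Anosov element, and whose linearization has no rank-one factor, is $C^\infty$ conjugate to an affine action.

By total irreducibility, every nontrivial toral factor of a finite index subgroup of our linearized $\Z^2$-action is a finite quotient. On such a quotient the action still has rank two, so the theorem applies. After a further conjugation by a translation, $f_1$ becomes a totally irreducible hyperbolic automorphism. Now apply Theorem \ref{ThmTits}.
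\end{proof}

\end{document}
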